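\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\icx}{\preceq_{icx}}
\newcommand{\idcx}{\preceq_{idcx}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The increasing convex order for annihilating systems\\ with two mobile species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study diffusion-limited annihilating systems in which $A$-particles jump at rate $1$ and $B$-particles at rate $\theta$. For $\theta=0$, Bahl, Barnet, Johnson, and Junge proved that the occupation time of a set by $A$-particles is monotone in the initial conditions for the increasing convex order. They asked whether this remains true when $B$-particles move. We show that, for every irreducible nearest neighbor walk on an infinite locally finite graph, it is true if and only if $\theta\in\{0,1\}$. At these two rates we also allow dependent initial conditions and compare occupation times jointly. For $\theta=1$ the comparison holds for particle counts at fixed times. At every other rate, monotonicity fails even for i.i.d.\ initial conditions on $\Z^d$.
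\end{abstract}

\section{Introduction}

We consider diffusion-limited annihilating systems (DLAS) with two mobile species. Particles of types $A$ and $B$ perform independent random walks on a graph, and two particles of opposite type are removed as soon as they share a site. We scale time so that $A$-particles jump at rate $1$, and we write $\theta$ for the jump rate of $B$-particles.

Two values of $\theta$ are much better understood than the rest. For $\theta=1$, Bramson and Lebowitz \cite{BL} found the decay of the particle density on $\Z^d$ from Poisson initial conditions. The case $\theta=0$ is known as parking \cite{DGJLS}, and its critical and subcritical behavior on $\Z^d$ was recently determined by Bou-Rabee and Panagiotis \cite{BP}. For general rates, Cabezas, Rolla, and Sidoravicius \cite{CRS} proved site recurrence and a lower bound on the density. Johnson, Junge, Lyu, and Sivakoff \cite{JJLS} gave stronger lower bounds in low dimensions.

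Our subject is the effect of making the initial conditions more variable. Recall that $X$ is smaller than $Y$ in the \emph{increasing convex order}, written $X\icx Y$, if $\E\varphi(X)\le\E\varphi(Y)$ for all increasing convex $\varphi$. It is enough to test the functions $\varphi(r)=(r-c)^+$; see \cite{SS}. Following work on the frog model \cite{JJ} and on parking on trees \cite{BBJ}, Bahl, Barnet, Johnson, and Junge \cite{BBJJ} proved the following for $\theta=0$. If the initial particle counts are independent and each is increased in the icx order, then the occupation time of any set by $A$-particles increases in the icx order. A comparison of the same kind for the divisible sandpile is used in \cite{BP}.

The coupling in \cite{BBJJ} requires the $B$-particles to stand still. In \cite[Section~4]{BBJJ} the authors ask whether their theorem extends to mobile $B$-particles, and they expect that it does. We show that it extends to the equal-rate model of Bramson and Lebowitz and to no other positive rate.

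To treat dependent initial conditions we need a multivariate order \cite[Chapter~7]{SS}. A function $f$ on $\R^m$ is \emph{increasing directionally convex} (idcx) if
\begin{equation}\label{eq:idcx}
0\le f(a+u)-f(a)\le f(b+u)-f(b)\qquad\text{whenever $a\le b$ and $u\ge0$}.
\end{equation}
For integrable random vectors we write $X\idcx Y$ if $\E f(X)\le \E f(Y)$ for all Lipschitz idcx functions $f$. For random fields we require this of every finite set of coordinates. A Lipschitz function on $\Z^m$ that satisfies \eqref{eq:idcx} extends by multilinear interpolation to a Lipschitz idcx function on $\R^m$, so such functions may also be used as tests.

\begin{example}\label{ex:orders}
Let $X$ and $Y$ be integrable random vectors in $\R^m$.
\begin{enumerate}[(i)]
\item If $X\idcx Y$, then $X_i\icx Y_i$ for each $i$, and $\sum_i X_i^+\icx\sum_i Y_i^+$.
\item If both vectors have independent coordinates and $X_i\icx Y_i$ for each $i$, then $X\idcx Y$. To see this, replace the coordinates one at a time.
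\item Let $X^*$ have independent coordinates and the same marginals as $X$. Christofides and Vaggelatou \cite{CV} proved that if $X$ is positively associated, then $\E f(X^*)\le\E f(X)$ for supermodular $f$. If $X$ is negatively associated, the inequality is reversed. Since idcx functions are supermodular, $X^*\idcx X$ in the first case and $X\idcx X^*$ in the second.
\end{enumerate}
\end{example}

\subsection{Statement of results}

Let $G$ be a countable set of vertices and $p$ a transition kernel on $G$. Put $Q=p-I$ and $P_t=e^{tQ}$. A configuration is an element $\xi\in\Z^G$, with $\xi(x)^+$ particles of type $A$ and $\xi(x)^-$ particles of type $B$ at $x$. It is \emph{finite} if it has finite support. We write $\1_x$ and $\1_H$ for the indicator functions of a vertex and of a set. In continuous time the DLAS makes the transitions
\[
\xi\to\xi-\1_x+\1_y\ \text{ at rate }\xi(x)^+p(x,y),\qquad
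\xi\to\xi+\1_x-\1_y\ \text{ at rate }\theta\,\xi(x)^-p(x,y).
\]
In discrete time we take $\theta\in\{0,1\}$. At each positive integer time all $A$-particles take a step, as do all $B$-particles if $\theta=1$, and then opposite types on a common site cancel. We set $\xi_t=\xi_{\lfloor t\rfloor}$. Time is continuous unless we say otherwise.

A random initial condition $\xi_0$ is \emph{admissible} if
\[
\sum_{x\in G}\E|\xi_0(x)|\,P_t(x,y)<\infty\qquad\text{for all $t>0$ and $y\in G$}.
\]
This holds when the expected number of particles is finite. It also holds when $\sup_x\E|\xi_0(x)|<\infty$ and $p$ is either simple random walk on a locally finite graph or a nearest neighbor walk on a graph of bounded degree. As usual, the infinite system is defined as a limit of finite ones; Section~\ref{sec:levels} shows that the limit exists for admissible $\xi_0$.

For finite $H\subseteq G$, the \emph{occupation time} of $H$ is
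\[
V_T(H)=\sum_{x\in H}\int_0^T\xi_t(x)^+\,dt.
\]
Primes refer to a second DLAS with the same $p$ and $\theta$, started from $\xi_0'$. We write $\E_\zeta$ for expectation when $\xi_0=\zeta$ is deterministic.

\begin{theorem}\label{thm:main}
Let $G$ be an infinite locally finite graph without loops. Let $p$ be irreducible, with $p(x,y)>0$ only if $x\sim y$. For $\theta\ge0$ the following are equivalent.
\begin{enumerate}[(a)]
\item $\theta\in\{0,1\}$.
\item Whenever $\xi_0$ and $\xi_0'$ are admissible, have independent coordinates, and satisfy $\xi_0(x)\icx\xi_0'(x)$ for all $x$, we have $V_T(H)\icx V_T'(H)$ for all $T$ and all finite $H$.
\item For all finite configurations $\zeta$, all $x,y\in G$, and all $T$,
\[
\E_{\zeta+\1_x}V_T(\{y\})-2\E_\zeta V_T(\{y\})+\E_{\zeta-\1_x}V_T(\{y\})\ge0.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:positive} below and Example~\ref{ex:orders} show that (a) implies (b). To get (c) from (b), take $\xi_0=\zeta$ and $\xi_0'=\zeta\pm\1_x$ with a fair sign. Proposition~\ref{prop:negative} shows that (c) implies (a).
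\end{proof}

The positive direction needs no assumption on $G$ or $p$, and it does not need independence.

\begin{theorem}\label{thm:positive}
Let $p$ be any transition kernel on a countable set, and let $\theta\in\{0,1\}$. Time may be discrete or continuous. Suppose that $\xi_0$ and $\xi_0'$ are admissible and $\xi_0\idcx\xi_0'$.
\begin{enumerate}[(i)]
\item For all times $T_1,\dots,T_m$ and finite sets $H_1,\dots,H_m$,
\[
\bigl(V_{T_i}(H_i)\bigr)_{i\le m}\idcx\bigl(V'_{T_i}(H_i)\bigr)_{i\le m}.
\]
\item If $\theta=1$, then for all times $t_1,\dots,t_m$ and vertices $y_1,\dots,y_m$,
\[
\bigl(\xi_{t_i}(y_i)\bigr)_{i\le m}\idcx\bigl(\xi'_{t_i}(y_i)\bigr)_{i\le m}.
\]
\end{enumerate}
\end{theorem}

The case of (i) with $\theta=0$, $m=1$, and independent coordinates is the main theorem of \cite{BBJJ}, which is stated there under a finite approximation hypothesis in place of admissibility.

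The counterexamples behind Theorem~\ref{thm:main} are spatially inhomogeneous. Most work on DLAS uses i.i.d.\ initial conditions, and one might hope that this restriction restores monotonicity. It does not.

\begin{theorem}\label{thm:iid}
Let $p$ be simple random walk on $\Z^d$, where $d\ge1$, and let $\theta\notin\{0,1\}$. There are bounded i.i.d.\ initial conditions $\xi_0$ and $\xi_0'$ with equal means and $\xi_0(0)\icx\xi_0'(0)$, a finite set $H$, and a time $T$, for which $V_T(H)\icx V_T'(H)$ fails.
\end{theorem}

\subsection{Applications}

It is also asked in \cite[Section~4]{BBJJ} whether the number of $A$-particles alive at a fixed time respects the icx order. For equal rates it does.

\begin{corollary}\label{cor:alive}
Let $\theta=1$, and let $\xi_0\idcx\xi_0'$ be admissible. For all $H\subseteq G$, $t\ge0$, and $c\in\R$,
\[
\E\Bigl(\sum_{x\in H}\xi_t(x)^+-c\Bigr)^+\le\E\Bigl(\sum_{x\in H}\xi'_t(x)^+-c\Bigr)^+.
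\]
\end{corollary}

\begin{proof}
For finite $H$, use Theorem~\ref{thm:positive}(ii) and Example~\ref{ex:orders}(i). For infinite $H$, use monotone convergence.
\end{proof}

For stationary $B$-particles the answer is no, so Theorem~\ref{thm:positive}(ii) does not extend to $\theta=0$.

\begin{example}
Let $\theta=0$ and $G=\{1,2,3\}$, with $p(1,2)=p(2,3)=p(3,3)=1$. Start from $\xi_0=(1,k,-2)$. For $k=-1,0,1$, the expected number of $A$-particles alive at time $t$ is $e^{-t}$, $(1+t)e^{-t}$, and $(2+t)e^{-t}$, respectively. The second difference is $(1-t)e^{-t}$, which is negative for $t>1$.
\end{example}

Theorem~\ref{thm:positive} and Example~\ref{ex:orders}(iii) show that, for $\theta\in\{0,1\}$, positive association among the initial counts increases occupation times and negative association decreases them.

We can also transfer the upper bounds of Bramson and Lebowitz to other initial conditions. Take $\theta=1$ and simple random walk on $\Z^d$. Let the $\xi_0(x)$ be i.i.d.\ differences of independent Poisson variables with positive means $r_A\le r_B$. It is proved in \cite{BL} that, for large $t$ and constants depending on $d$, $r_A$, and $r_B$,
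\begin{equation}\label{eq:BL}
\E\xi_t(0)^+\le
\begin{cases}
Ct^{-\min(d/4,\,1)}&\text{if }r_A=r_B,\\
e^{-c\,s_d(t)}&\text{if }r_A<r_B.
\end{cases}
\end{equation}
Here $s_1(t)=\sqrt t$, $s_2(t)=t/\log t$, and $s_d(t)=t$ for $d\ge3$.

\begin{corollary}
Let $\theta=1$ and let $p$ be simple random walk on $\Z^d$. Suppose that the $\xi_0(x)$ are independent or negatively associated, with $|\xi_0(x)|\le b$ and $\E\xi_0(x)\le m\le0$ for all $x$. Then the first bound in \eqref{eq:BL} holds, and the second holds if $m<0$. The constants depend only on $d$, $b$, and $m$.
\end{corollary}

\begin{proof}
Let $Z$ be a difference of independent Poisson variables with $\E Z=m$ and with variance so large that $\E(Z-b)^+\ge2b$. Then $\E(\xi_0(x)-c)^+\le\E(Z-c)^+$ for every $c$. For $c\le-b$ this is Jensen's inequality, for $|c|<b$ it follows from the choice of $Z$, and for $c\ge b$ the left side is zero. By Example~\ref{ex:orders}, $\xi_0$ is dominated in the idcx order by a field of independent copies of $Z$. Now apply Corollary~\ref{cor:alive} and \eqref{eq:BL}.
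\end{proof}

\subsection{Proof overview}

Theorem~\ref{thm:positive} says that an extra $A$-particle has more effect in a larger configuration. As in \cite{CRS,BBJJ}, we follow the extra particle with a \emph{tracer}, which marks the site where the two systems differ. The difficulty with mobile $B$-particles is that the tracer sometimes represents a missing $B$-particle, so its motion is tied to that of the surrounding system. For $\theta=1$ we find a monotone construction of the DLAS in which a single tracer path serves for all initial configurations at once (Lemma~\ref{lem:tracer1}). The required convexity then follows from monotonicity. For $\theta=0$ we use the comparison of tracer lives from \cite{BBJJ}.

When $\theta\ne1$, the tracer moves at different speeds in its two roles. If $\theta>1$, a missing $B$-particle is felt at a neighboring site sooner than an extra $A$-particle, and this breaks convexity at short times. If $0<\theta<1$, the tracer in the larger system runs ahead. It can then pass through $H$ too early, while $H$ still holds $B$-particles. To exploit this we place a very large pile of $A$-particles far away. It removes all the $B$-particles at a nearly deterministic time that we are free to choose (Lemma~\ref{lem:flood}).

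For Theorem~\ref{thm:iid} we pass to a deterministic fluid limit and give the i.i.d.\ law some very rare values. We choose $H$ and a threshold so that the likeliest way for $V_T(H)$ to exceed the threshold is for these rare values to form a counterexample of the kind just described.

\section{Tracer couplings and directional convexity}

\subsection{A construction by levels}\label{sec:levels}

We use a form of the basic coupling familiar from zero-range and deposition processes; see, for example, \cite{BS}. For $j,k\in\Z$ let
\[
\chi_j(k)=\1\{j\le k\}-\1\{j\le0\}.
\]
This equals $1$ if $1\le j\le k$, equals $-1$ if $k<j\le0$, and is zero otherwise. Thus $A$-particles on a site fill the levels $1,2,\dots$, and $B$-particles fill the levels $0,-1,\dots$.

In continuous time, for each $x,y\in G$ and $j\in\Z$, take an independent Poisson process of \emph{marks} $(x,j,y)$. Its rate is $p(x,y)$ if $j\ge1$ and $\theta p(x,y)$ if $j\le0$. At such a mark we apply the map
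\begin{equation}\label{eq:mark}
\xi\mapsto\xi+\chi_j(\xi(x))(\1_y-\1_x).
\end{equation}
In discrete time, at each step every pair $(x,j)$ receives an independent destination $y_{x,j}$ with law $p(x,\cdot)$, except that $y_{x,j}=x$ when $j\le0$ and $\theta=0$. We then apply
\begin{equation}\label{eq:step}
\xi\mapsto\sum_{x,j}\chi_j(\xi(x))\,\1_{y_{x,j}}.
\end{equation}
We refer to these destinations as marks too. In either case we obtain the DLAS from every finite initial configuration on one probability space.

Let $\lambda=\max(1,\theta)$ and $K_t=e^{\lambda tp}=e^{\lambda t}P_{\lambda t}$. The entries of $K_t$ increase with $t$. The first assertion below is the usual monotonicity of DLAS \cite[Lemma~3]{CRS}.

\begin{lemma}\label{lem:mono}
Run $\xi$ and $\tilde\xi$ with the same marks from deterministic finite configurations. If $\xi_0\le\tilde\xi_0$, then $\xi_t\le\tilde\xi_t$ for all $t$. In general,
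\begin{equation}\label{eq:lip}
\E|\xi_t(y)-\tilde\xi_t(y)|\le\sum_x|\xi_0(x)-\tilde\xi_0(x)|\,K_t(x,y).
\end{equation}
\end{lemma}

\begin{proof}
Both $\chi_j(k)$ and $k-\chi_j(k)$ are nondecreasing in $k$. Hence \eqref{eq:mark} and \eqref{eq:step} preserve order.

By the triangle inequality, it suffices to prove \eqref{eq:lip} when $\tilde\xi_0=\xi_0+\1_x$. The maps conserve $\sum_u\xi(u)$, so $\tilde\xi_t-\xi_t=\1_{Z_t}$ for some path $Z$. This path moves from $u$ only by marks at level $\xi_t(u)+1$. Therefore $f_t(y)=\P(Z_t=y)$ satisfies $f_t\le\1_x+\lambda\int_0^tf_sp\,ds$ in continuous time, and $f_{n+1}\le f_n(I+p)$ in discrete time. Iterating gives $f_t\le K_t(x,\cdot)$.
\end{proof}

Now let $\xi_0$ be admissible and independent of the marks. By \eqref{eq:lip}, the systems started from $\xi_0\1_\Lambda$ converge in $L^1$ at each site as the finite set $\Lambda$ increases to $G$. The convergence is uniform on bounded time intervals, so the occupation times converge in $L^1$ too. This defines the infinite system.

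\subsection{The tracers}

Fix $x\in G$. The next lemma is the key to the equal-rate case.

\begin{lemma}\label{lem:tracer1}
Let $\theta=1$. Let $Y$ be the path that starts at $x$ and follows the marks at level $0$, jumping from $u$ to $y$ at each mark $(u,0,y)$. For every finite $\xi_0$, the process $(\xi_t+\1_{Y_t})_{t\ge0}$ is a DLAS started from $\xi_0+\1_x$.
\end{lemma}

\begin{proof}
The pair $(\xi_t,Y_t)$ is a Markov chain. Suppose that it is in the state $(\xi,u)$, and put $k=\xi(u)$. Marks at sites other than $u$ act on $\xi+\1_u$ as in a DLAS. Consider the marks at $u$.

If $k\ge0$, the levels $1,\dots,k$ each move an $A$-particle of $\xi$, and level $0$ moves only the tracer. So exactly $k+1$ levels move an $A$-particle of $\xi+\1_u$, and no other level has any effect.

If $k<0$, level $0$ moves the tracer together with a $B$-particle of $\xi$, which leaves the sum unchanged. The levels $j$ with $k<j<0$ each move a $B$-particle of the sum, and there are $|k+1|$ of them.

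Since $\theta=1$, the marks at all levels have the same law. In both cases, and in both discrete and continuous time, the transitions of the sum are therefore those of a DLAS in the state $\xi+\1_u$.
\end{proof}

Note that $Y$ does not depend on $\xi_0$, although it is not independent of the process $\xi$.

For $\theta=0$ we adapt the tracer of \cite[Section~2]{BBJJ}. Let $Y$ be the path of an $A$-particle from $x$, independent of the marks. Define the \emph{life} $L$ to be the continuous piecewise linear function with $L_0=0$ and right derivative $\1\{\xi_t(Y_{L_t})\ge0\}$. Thus the tracer follows $Y$, pausing while its site holds a $B$-particle. In discrete time $L$ takes integer values at integer times.

\begin{lemma}\label{lem:tracer0}
Let $\theta=0$. For every finite $\xi_0$, the process $(\xi_t+\1_{Y_{L_t}})_{t\ge0}$ is a DLAS started from $\xi_0+\1_x$. Moreover, $L_t$ is a nondecreasing function of $\xi_0$.
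\end{lemma}

\begin{proof}
A tracer at $u$ moves as an additional $A$-particle exactly when $\xi(u)\ge0$. Since $(k+1)^+=k^++\1\{k\ge0\}$, the sum has the transitions of a DLAS.

Let $\xi_0\le\tilde\xi_0$. At any time with $L_t=\tilde L_t$, the two tracers are at the same site. By Lemma~\ref{lem:mono}, the right derivative of $L$ is then at most that of $\tilde L$. Both functions are piecewise linear, so $L\le\tilde L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:positive}}

\begin{proof}
Let $f$ be a Lipschitz idcx function on $\R^m$. Let $\mathbf V$ be the vector in (i) or (ii), and put $F(\zeta)=\E_\zeta f(\mathbf V)$ for finite $\zeta$. By Lemma~\ref{lem:mono}, $\mathbf V$ is nondecreasing in $\zeta$ for each realization of the marks.

Fix $x$, and let $\mathbf U\ge0$ be the change in $\mathbf V$ caused by adding the tracer. In case (i), the coordinate of $\mathbf U$ corresponding to $V_T(H)$ is
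\[
\int_0^T\1\{Y_t\in H,\ \xi_t(Y_t)\ge0\}\,dt\quad\text{if }\theta=1,
\qquad
\int_0^{L_T}\1\{Y_s\in H\}\,ds\quad\text{if }\theta=0.
\]
In case (ii), $\mathbf U=(\1\{Y_{t_i}=y_i\})_{i\le m}$. The path $Y$ does not depend on $\zeta$. So Lemmas~\ref{lem:mono} and~\ref{lem:tracer0} show that $\mathbf U$ is nondecreasing in $\zeta$ in every case.

By Lemmas~\ref{lem:tracer1} and~\ref{lem:tracer0},
\[
F(\zeta+\1_x)-F(\zeta)=\E_\zeta\bigl[f(\mathbf V+\mathbf U)-f(\mathbf V)\bigr].
\]
By \eqref{eq:idcx}, the quantity in brackets is nonnegative and is nondecreasing in both $\mathbf V$ and $\mathbf U$. Hence every unit increment of $F$ is nonnegative and nondecreasing in $\zeta$. Summing unit increments shows that $F$ satisfies \eqref{eq:idcx} on $\Z^\Lambda$ for each finite $\Lambda\subseteq G$. It is Lipschitz there by \eqref{eq:lip}. Therefore
\[
\E F(\xi_0\1_\Lambda)\le\E F(\xi_0'\1_\Lambda).
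\]
Let $\Lambda\uparrow G$. The vectors $\mathbf V$ and $\mathbf V'$ converge in $L^1$ and $f$ is Lipschitz, so $\E f(\mathbf V)\le\E f(\mathbf V')$.
\end{proof}

\section{Failure of monotonicity for unequal rates}\label{sec:neg}

In this section $G$ and $p$ are as in Theorem~\ref{thm:main}, and $\theta>0$. Our goal is the following.

\begin{proposition}\label{prop:negative}
If $\theta\notin\{0,1\}$, then statement (c) of Theorem~\ref{thm:main} is false.
\end{proposition}

\subsection{Identities}\label{sec:identities}

Fix a finite set $H$ and times $0<\tau<T$. Write $h=\1_H$ and $\ip{\xi}{f}=\sum_u\xi(u)f(u)$. Define the bounded functions
\begin{align*}
g_s&=\int_0^sP_th\,dt, & w_t&=h+(1-\theta)Qg_{T-t},\\
\gamma_t&=P_{\theta(\tau-t)}\,g_{T-\tau}, & \beta_t&=h+(1-\theta)Q\gamma_t.
\end{align*}
Since $Qg_s=P_sh-h$, we have $w_t=\theta h+(1-\theta)P_{T-t}h$. We will also use
\begin{equation}\label{eq:gamma0}
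\gamma_0=\int_{s_1}^{s_2}P_sh\,ds,\qquad\text{where } s_1=\theta\tau\text{ and }s_2=s_1+T-\tau.
\end{equation}
Because $\theta>0$, every pair $0<s_1<s_2$ arises from some choice of $\tau<T$.

\begin{lemma}\label{lem:identities}
For every finite $\zeta$,
\begin{equation}\label{eq:V}
\E_\zeta V_T(H)=\ip{\zeta}{g_T}+\int_0^T\E_\zeta\ip{\xi_t^-}{w_t}\,dt.
\end{equation}
If $\Phi(\zeta)$ denotes the right side with the integral stopped at $\tau$, then
\begin{equation}\label{eq:Phi}
\Phi(\zeta)=\ip{\zeta}{g_T}+\int_0^\tau\E_\zeta\ip{\xi_t^-}{w_t}\,dt
=\ip{\zeta}{\gamma_0}+\int_0^\tau\E_\zeta\ip{\xi_t^+}{\beta_t}\,dt.
\end{equation}
\end{lemma}

\begin{proof}
The generator of the DLAS sends $\ip{\xi}{f}$ to $\ip{\xi^+-\theta\xi^-}{Qf}$, and the number of particles never increases. Hence
\begin{align*}
\frac{d}{dt}\E_\zeta\ip{\xi_t}{g_{T-t}}&=\E_\zeta\ip{\xi_t^-}{w_t}-\E_\zeta\ip{\xi_t^+}{h},\\
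\frac{d}{dt}\E_\zeta\ip{\xi_t}{\gamma_t}&=\E_\zeta\ip{\xi_t^+}{\beta_t}-\E_\zeta\ip{\xi_t^+}{h}.
\end{align*}
Integrating the first equation over $[0,T]$ gives \eqref{eq:V}. Integrating both over $[0,\tau]$ and using $\gamma_\tau=g_{T-\tau}$ gives \eqref{eq:Phi}.
\end{proof}

\subsection{A distant pile of $A$-particles}

We next show that a distant pile can remove the $B$-particles at time $\tau$. This turns $\E V_T(H)$ into $\Phi$, up to an additive constant.

\begin{lemma}\label{lem:flood}
Given finitely many finite configurations and $\epsilon>0$, there are $z\in G$ and $M\ge1$ such that each given configuration $\zeta$ satisfies
\[
\bigl|\E_{\zeta+M\1_z}V_T(H)-Mg_T(z)-\Phi(\zeta)\bigr|\le\epsilon.
\]
\end{lemma}

\begin{proof}
In this proof we give each particle its own independent path and break ties by a fixed ordering of the particles. Let $n$ bound the number of particles in each $\zeta$, and let $0<\eta<T-\tau$. Choose a finite set $\Lambda$ containing the supports such that, for each $\zeta$, with probability at least $1-\eta$ all paths of its particles stay in $\Lambda$ until time $T$.

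Let $a_t(z)>0$ be the probability that an $A$-path from $z$ visits $\Lambda$ by time $t$. If $z$ is at distance $R$ from $\Lambda$, then
\[
a_t(z)=e^{-t}\sum_{m\ge R}\alpha_m\frac{t^m}{m!},
\]
where $\alpha_m$ is the probability of a visit within $m$ steps. So $a_\tau(z)\to0$ as $R\to\infty$. By the strong Markov property, for every $u\in\Lambda$,
\[
P_{\tau+\eta}(z,u)\ge c\,a_{\tau+\eta/2}(z)\ge c\,e^{-\eta/2}\Bigl(1+\frac{\eta}{2\tau}\Bigr)^Ra_\tau(z).
\]
Here $c$ is the minimum of $P_s(u',u)$ over $u,u'\in\Lambda$ and $\eta/2\le s\le\tau+\eta$, which is positive by irreducibility.

Since $G$ is infinite and locally finite, we may take $R$ as large as we like. Put $M=\lfloor\eta/a_\tau(z)\rfloor$. With probability at least $1-\eta$, none of the $M$ new paths visits $\Lambda$ by time $\tau$. The number of new paths at a given $u\in\Lambda$ at time $\tau+\eta$ is binomial, and its mean tends to infinity with $R$. So for large $R$, with probability at least $1-\eta$, every site of $\Lambda$ carries more than $n$ new paths at time $\tau+\eta$.

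Suppose that these three events occur. Up to time $\tau$, the $B$-particles evolve exactly as they do without the pile. At most $n$ new particles are ever annihilated, so at time $\tau+\eta$ every site of $\Lambda$ holds an $A$-particle. Hence no $B$-particle survives to that time.

We always have $|\ip{\xi_t^-}{w_t}|\le n\sup_t\|w_t\|_\infty$. Comparing \eqref{eq:V} with the first expression in \eqref{eq:Phi}, the quantity to be bounded is at most $(1+6T)\,\eta\,n\sup_t\|w_t\|_\infty$. Take $\eta$ small.
\end{proof}

\begin{lemma}\label{lem:concave}
Suppose that $\beta_0(x)<0$. Let $\zeta=-k\sum_{u\sim x}\1_u$. For large $k$,
\[
\Phi(\zeta+\1_x)-2\Phi(\zeta)+\Phi(\zeta-\1_x)<0.
\]
\end{lemma}

\begin{proof}
The configurations $\zeta$ and $\zeta-\1_x$ have no $A$-particles. By the second expression in \eqref{eq:Phi}, the left side equals $\int_0^\tau\E_{\zeta+\1_x}\ip{\xi_t^+}{\beta_t}\,dt$.

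The system started from $\zeta+\1_x$ has one $A$-particle. Let $\sigma_A$ be the first jump time of its path, and let $\sigma_B$ be the first time that the path of some $B$-particle reaches $x$. These times are independent. Except with probability at most $\deg(x)(1-e^{-\theta\tau})^k$, every neighbor of $x$ has a $B$-particle whose path does not jump before $\tau$. In that case the $A$-particle is annihilated at its first jump if not earlier, so $\xi_t^+=\1\{t<\sigma_A\wedge\sigma_B\}\1_x$ for $t<\tau$. The integral is therefore
\[
\int_0^\tau e^{-t}\,\P(\sigma_B>t)\,\beta_t(x)\,dt+O(e^{-ck})
\]
for some $c>0$.

Choose $t_0\in(0,\tau)$ with $\beta_t(x)\le\beta_0(x)/2$ on $[0,t_0]$. We have $\P(\sigma_B>t)\ge e^{-\theta k\deg(x)t}$, so the integral over $[0,t_0]$ is at most $-c'/k$ for some $c'>0$. Some neighbor $u$ has $p(u,x)>0$, so $\P(\sigma_B>t_0)$ is exponentially small in $k$. The same is then true of the integral over $[t_0,\tau]$.
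\end{proof}

\subsection{Proof of Proposition~\ref{prop:negative}}

\begin{proof}
By Lemmas~\ref{lem:flood} and~\ref{lem:concave}, it suffices to find $H=\{y\}$, times $\tau<T$, and a vertex $x$ with $\beta_0(x)<0$. Indeed, the term $Mg_T(z)$ cancels in the second difference. For $x\ne y$, \eqref{eq:gamma0} gives
\[
\beta_0(x)=(1-\theta)\bigl(P_{s_2}(x,y)-P_{s_1}(x,y)\bigr),
\]
and we are free to choose any $0<s_1<s_2$.

If $\theta>1$, take any $x\ne y$, take $s_2=1$, and take $s_1$ small.

If $\theta<1$, we need some $x\ne y$ for which $s\mapsto P_s(x,y)$ is not nondecreasing on $(0,\infty)$. Suppose that there is no such pair. By irreducibility, $P_s(x,y)\to\pi(y)$ as $s\to\infty$, where $\pi$ is either the stationary distribution or zero. Then $e^{-1}p(x,y)\le P_1(x,y)\le\pi(y)$ for $x\ne y$. Summing over $y$ shows that the set of neighbors of every vertex has $\pi$-measure at least $e^{-1}$. An infinite locally finite graph has infinitely many vertices whose neighbor sets are pairwise disjoint. This contradicts $\sum_y\pi(y)\le1$.
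\end{proof}

\begin{remark}
On $\Z^d$, giving the $B$-particles a kernel of their own produces no new monotone cases. Suppose that $Q$ is irreducible and the $B$-particles have generator $Q_B$ with total jump rate $\theta>0$. Assume that both generators are translation invariant with finite range, and join two sites when either walk can jump between them. Lemmas~\ref{lem:identities}--\ref{lem:concave} hold with the same proofs once $(1-\theta)Q$ is replaced by $Q-Q_B$ and $P_{\theta t}$ by $e^{tQ_B}$.

If (c) holds, then $\beta_0(0)\ge0$ for every $H=\{y\}$. Dividing by $T-\tau$ and letting $T\downarrow\tau$, we find that $\mu_t(y)=\bigl((Q-Q_B)e^{tQ_B}\bigr)(0,y)$ is nonnegative for all $y\neq0$ and $t\ge0$. As $\mu_t$ sums to zero, $\|\mu_t\|_1=-2\mu_t(0)$. The forward equation gives $\frac{d}{dt}\mu_t(0)\ge-\theta\mu_t(0)$, so $\|\mu_t\|_1\le e^{-\theta t}\|\mu_0\|_1$. On the other hand, the Fourier transform satisfies $|\hat\mu_t|=|\hat\mu_0|\exp(t\operatorname{Re}\hat Q_B)$, and $\operatorname{Re}\hat Q_B>-\theta$ near the origin. So the trigonometric polynomial $\hat\mu_0$ vanishes near the origin, and $Q_B=Q$.
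\end{remark}

\section{Independent and identically distributed initial conditions}

In this section $p$ is simple random walk on $\Z^d$. In particular, $p$, $P_t$, and $K_t$ are symmetric.

\subsection{The fluid limit}

Let $\psi(r)=r^+-\theta r^-$. For a bounded function $\rho$ on $\Z^d$, let $\rho_t$ solve
\begin{equation}\label{eq:ode}
\frac{d}{dt}\rho_t=Q\psi(\rho_t),\qquad\rho_0=\rho.
\end{equation}
The right side is a Lipschitz map of $\ell^\infty(\Z^d)$, so there is a unique global solution. Put
\[
v(\rho)=\int_0^T\ip{\rho_t^+}{\1_H}\,dt.
\]

\begin{lemma}\label{lem:fluid}
\begin{enumerate}[(i)]
\item Any two solutions satisfy $(\rho_t-\tilde\rho_t)^+\le K_t(\rho-\tilde\rho)^+$. In particular, $\inf\rho\le\rho_t\le\sup\rho$.
\item If $|\rho|\le b$ and $N\rho$ is integer-valued, then $\E_{N\rho}|N^{-1}V_T(H)-v(\rho)|\le CN^{-1/2}$, where $C$ depends only on $b$, $\theta$, $T$, and $|H|$.
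\end{enumerate}
\end{lemma}

\begin{proof}
The function $\psi$ is increasing and $\lambda$-Lipschitz. So $D_t=\rho_t-\tilde\rho_t$ satisfies $\frac{d}{dt}D_t(x)\le\lambda(pD_t^+)(x)$ whenever $D_t(x)>0$. Hence $D_t^+\le D_0^++\lambda\int_0^tpD_s^+\,ds$, and iterating gives the inequality in (i). The last claim in (i) follows because constants are solutions.

For (ii), suppose first that $\rho$ has finite support. Applying \eqref{eq:lip} with the empty configuration gives $\E|\xi_t(x)|\le Nbe^{\lambda T}$ for $t\le T$. The process
\[
\xi_t(x)-\xi_0(x)-\int_0^tQ\psi(\xi_s)(x)\,ds
\]
is a martingale. Its second moment is the expected number of jumps into or out of $x$, which is at most $2\lambda TNbe^{\lambda T}$. Since $\psi(Nr)=N\psi(r)$, the quantity $\epsilon_t=\sup_x\E|\xi_t(x)/N-\rho_t(x)|$ satisfies $\epsilon_t\le CN^{-1/2}+2\lambda\int_0^t\epsilon_s\,ds$. Gronwall's inequality gives (ii). The constant does not depend on the support of $\rho$, so the general case follows from (i) and the definition of the infinite system.
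\end{proof}

By Lemma~\ref{lem:fluid}(ii), Theorem~\ref{thm:iid} is a consequence of the next proposition. We simply multiply both initial conditions by a large common denominator $N$.

\begin{proposition}\label{prop:fluid}
Let $\theta\notin\{0,1\}$. There are i.i.d.\ fields $\rho$ and $\rho'$, taking finitely many rational values, with equal means and $\rho(0)\icx\rho'(0)$, such that for some $H$, $T$, and $c$,
\[
\E(v(\rho)-c)^+>\E(v(\rho')-c)^+.
\]
\end{proposition}

\subsection{Rare values}

Say that a function $f$ on $[-b,b]^{\mathcal I}$, with $\mathcal I$ countable, has \emph{summable influences} if
\[
|f(\rho)-f(\tilde\rho)|\le\sum_i\kappa_i|\rho(i)-\tilde\rho(i)|
\]
for some $\kappa_i\ge0$ with $\sum_i\kappa_i<\infty$. Lemma~\ref{lem:fluid}(i) shows that $v$ has summable influences.

\begin{lemma}\label{lem:rare}
Let $f$ have summable influences, and let $X$ and $X^*$ be random elements of $[-b,b]^{\mathcal I}$. For $S\subseteq\mathcal I$, let $X^S$ equal $X^*$ on $S$ and $X$ elsewhere. Let $S_\epsilon$ contain each index independently with probability $\epsilon$, independently of $(X,X^*)$. Suppose that for some finite set $J$ and some $\delta>0$, we have $f(X^S)\le c-\delta$ a.s.\ for every $S\ne J$ with $|S|\le|J|$. Then
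\[
\lim_{\epsilon\downarrow0}\epsilon^{-|J|}\,\E\bigl(f(X^{S_\epsilon})-c\bigr)^+=\E\bigl(f(X^J)-c\bigr)^+.
\]
\end{lemma}

\begin{proof}
Choose a finite set $\Lambda\supseteq J$ with $2b\sum_{i\notin\Lambda}\kappa_i<\delta$. If $S_\epsilon\cap\Lambda$ differs from $J$ and has at most $|J|$ elements, then $f(X^{S_\epsilon})<c$. The probability that it has more than $|J|$ elements is $O(\epsilon^{|J|+1})$, and $f$ is bounded. Finally, $\P(S_\epsilon\cap\Lambda=J)\sim\epsilon^{|J|}$. Given this event, the expectation of $|f(X^{S_\epsilon})-f(X^J)|$ is at most $2b\epsilon\sum_i\kappa_i$.
\end{proof}

\subsection{The construction for slow $B$-particles}

Assume that $0<\theta<1$, so that $\lambda=1$. Let $\mathbf e=(1,0,\dots,0)$, and put
\[
H_1=\{-\mathbf e,0,\mathbf e\},\qquad H_2=\{-\mathbf e,\mathbf e\}.
\]
We will take $H$ to be the union of $H_1$ and a distant translate of $H_2$. The set $H_1$ determines where the large pile lies, and convexity will fail at the center of the translate of $H_2$.

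We have $P_t(0,u)=\prod_{i=1}^dq_t(u_i)$, where $q_t(n)=e^{-t/d}I_{|n|}(t/d)$ and $I_n$ is the modified Bessel function. We use two standard facts. For $t>0$, $q_t(n)$ is strictly decreasing in $|n|$. Also, by the power series of $I_n$,
\begin{equation}\label{eq:bessel}
e^{-t/d}\,\frac{(t/2d)^n}{n!}\le q_t(n)\le\frac{(t/2d)^n}{n!}\qquad(n\ge0).
\end{equation}

Since $q_s(1)$ is positive and tends to $0$ as $s\to\infty$, there is an interval $[s_1,s_2]\subset(0,\infty)$ on which its derivative is negative. On this interval $q_s(0)+q_s(2)<2q_s(1)$. Fix the corresponding $\tau<T$ from \eqref{eq:gamma0}. Use a superscript $(1)$ or $(2)$ for the functions $g$ and $w$ of Section~\ref{sec:identities} associated with $H_1$ or $H_2$. Let $\gamma$ and $\beta$ be associated with $H_2$. All these functions are summable over $\Z^d$, uniformly in time.

By the product formula, $P_s\1_{H_1}$ has its unique maximum at $0$ for every $s>0$. The same is true of $P_s\1_{H_2}$ for $s\in[s_1,s_2]$. Hence both $g_T^{(1)}$ and $\gamma_0$ have their unique maximum at $0$. Since $0\notin H_2$,
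\begin{equation}\label{eq:betaneg}
\beta_0(0)=(1-\theta)Q\gamma_0(0)<0.
\end{equation}

The proof of Lemma~\ref{lem:identities} applies to \eqref{eq:ode}, because $Q$ is symmetric and the test functions are summable. So \eqref{eq:V} holds with $v(\rho)$ on the left and $\rho_t$ in place of $\xi_t$. For $\rho\in[-1,1]^{\Z^d}$ we may likewise define
\begin{equation}\label{eq:barPhi}
\bar\Phi(\rho)=\ip{\rho}{g_T^{(2)}}+\int_0^\tau\ip{\rho_t^-}{w^{(2)}_t}\,dt
=\ip{\rho}{\gamma_0}+\int_0^\tau\ip{\rho_t^+}{\beta_t}\,dt.
\end{equation}
We also set $\Gamma(\rho)=\sum_{u\ne0}g_T^{(1)}(u)\rho(u)$. Both $\bar\Phi$ and $\Gamma$ have summable influences.

The next lemma is the fluid version of Lemma~\ref{lem:flood}. For a positive integer $R$, put
\[
H=H_1\cup(H_2+R\mathbf e),\qquad M=\lceil1/P_\tau(0,R\mathbf e)\rceil.
\]
The functions $v$, $g$, and $w$ without superscripts now refer to this $H$. Let $\rho^z$ denote $\rho$ with its value at $z$ replaced by $M$.

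\begin{lemma}\label{lem:fluidflood}
As $R\to\infty$, uniformly over $\rho\in[-1,1]^{\Z^d}$,
\begin{equation}\label{eq:decouple}
v(\rho^0)=Mg_T(0)+\Gamma(\rho)+\bar\Phi\bigl(\rho(\cdot+R\mathbf e)\bigr)+o(1).
\end{equation}
Moreover, $v(\rho)-Mg_T(0)$ and $\sup_{z\ne0}v(\rho^z)-Mg_T(0)$ tend to $-\infty$ uniformly in $\rho$.
\end{lemma}

\begin{proof}
All the solutions involved are at least $-1$. We also have $\|g_T\|_1=T|H|$ and $\|w_t\|_1=|H|$. So \eqref{eq:V} gives $v(\rho)=O(1)$ and $v(\rho^z)=Mg_T(z)+O(1)$.

For large $R$ we have $g_T=g_T^{(1)}+g_T^{(2)}(\cdot-R\mathbf e)$. Both terms vanish at infinity, $g_T^{(1)}$ has its unique maximum at $0$, and $g_T^{(2)}<g_T^{(1)}$ pointwise. It follows that $g_T(0)-\sup_{z\ne0}g_T(z)$ is bounded away from zero for large $R$. Since $M\to\infty$, the last assertion follows.

We turn to \eqref{eq:decouple}. The linear term in \eqref{eq:V} is
\[
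\ip{\rho^0}{g_T}=Mg_T(0)+\Gamma(\rho)+\ip{\rho(\cdot+R\mathbf e)}{g_T^{(2)}}+o(1).
\]
For the integral term we use two bounds, valid for $t\le T$:
\[
|\rho^0_t(u)-\rho_t(u)|\le(M+1)e^tP_t(0,u),\qquad
\rho^0_t(u)\ge MP_t(0,u)-1-T.
\]
The first is Lemma~\ref{lem:fluid}(i). For the second, write \eqref{eq:ode} as $\frac{d}{dt}\rho_t=Q\rho_t+(1-\theta)Q\rho_t^-$ and apply Duhamel's formula, using $0\le(\rho_t^0)^-\le1$.

Fix $u$ and $t\in(0,T]$. Clearly $MP_t(0,u)\to\infty$. By \eqref{eq:bessel}, $MP_t(0,R\mathbf e+u)$ is within constant factors of $(t/\tau)^RR^{-u_1}$, where the constants do not depend on $R$. It therefore tends to $0$ if $t<\tau$ and to $\infty$ if $t>\tau$. Thus, uniformly in $\rho$ and for $t\ne\tau$,
\[
(\rho^0_t)^-(u)\to0,\qquad
(\rho^0_t)^-(R\mathbf e+u)-\1\{t<\tau\}\,\rho_t^-(R\mathbf e+u)\to0.
\]
These quantities are bounded by $1$ in absolute value, and $w_t=w_t^{(1)}+w_t^{(2)}(\cdot-R\mathbf e)$ with summable terms. Dominated convergence gives
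\[
\int_0^T\ip{(\rho^0_t)^-}{w_t}\,dt=\int_0^\tau\ip{\rho_t^-(\cdot+R\mathbf e)}{w_t^{(2)}}\,dt+o(1).
\]
With the first expression in \eqref{eq:barPhi}, this proves \eqref{eq:decouple}.
\end{proof}

For a law $\nu$ on $[-1,1]$, let $W_\nu=\Gamma(\rho)+\bar\Phi(\tilde\rho)$, where $\rho$ and $\tilde\rho$ are independent i.i.d.\ fields with marginal $\nu$.

\begin{lemma}\label{lem:W}
There are laws $\nu\icx\nu'$ with equal means, supported on finitely many rationals in $[-1,1]$, and a constant $c$ such that $\E(W_\nu-c)^+>\E(W_{\nu'}-c)^+$.
\end{lemma}

\begin{proof}
Let $\nu$ give mass $1-\epsilon$ to $-1$ and mass $\epsilon$ to $0$. Obtain $\nu'$ by splitting the mass at $0$ equally between $\pm a$. We choose a small rational $a>0$ first and $\epsilon$ afterwards.

Regard $f=\Gamma(\rho)+\bar\Phi(\tilde\rho)$ as a function on $[-1,1]^{\mathcal I}$, where $\mathcal I$ is the disjoint union of $\Z^d\setminus\{0\}$ and $\Z^d$. On nonpositive inputs $f$ is linear, by Lemma~\ref{lem:fluid}(i) and the second expression in \eqref{eq:barPhi}. Its coefficients $\ell_i$ are $g_T^{(1)}(u)$ on the first part of $\mathcal I$ and $\gamma_0(u)$ on the second. They are positive and summable. Let
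\[
J=\{i:\ell_i\ge\gamma_0(0)\},\qquad\Delta=\gamma_0(0)-\max_{i\notin J}\ell_i>0.
\]
The set $J$ is finite, and it meets the second part of $\mathcal I$ only at the origin.

Apply Lemma~\ref{lem:rare} with $X\equiv-1$. For $\nu$, take $X^*\equiv0$ and put $m=f(X^J)$. Every $S\ne J$ with $|S|\le|J|$ has $f(X^S)\le m-\Delta$. With $c=m-\Delta/2$ we obtain
\[
\epsilon^{-|J|}\,\E(W_\nu-c)^+\to\Delta/2.
\]

For $\nu'$, let the coordinates of $X^*$ be $\pm a$ with independent fair signs. If $a$ is small, this changes each $f(X^S)$ by less than $\Delta/4$. So Lemma~\ref{lem:rare} applies again, and $f(X^J)>c$ a.s. The linear terms are unchanged on average. The integral in the second expression of \eqref{eq:barPhi} vanishes unless the sign at the origin of the second part is positive. Hence
\begin{equation}\label{eq:gain}
\epsilon^{-|J|}\,\E(W_{\nu'}-c)^+\to\frac\Delta2+\frac12\int_0^\tau\ip{\rho_t^+}{\beta_t}\,dt,
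\end{equation}
where now $\rho_t$ solves \eqref{eq:ode} from the value $a$ at the origin and $-1$ elsewhere.

It remains to show that this integral is negative for small $a$. Since $|\frac{d}{dt}\rho_t|\le2$, we have $\rho_t(u)\le-1/2$ for all $u\ne0$ and $t\le1/4$. During this time $\frac{d}{dt}\rho_t(0)\le-\theta/2$ whenever $\rho_t(0)\ge0$. So if $2a/\theta\le1/4$, the solution is nonpositive everywhere by time $2a/\theta$, and it stays so by Lemma~\ref{lem:fluid}(i). For small $a$, the integral in \eqref{eq:gain} therefore equals $\int_0^{2a/\theta}\rho_t(0)^+\beta_t(0)\,dt$. This is negative by \eqref{eq:betaneg} and continuity. Now take $\epsilon$ small.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fluid}}

\begin{proof}
First let $\theta>1$. Let $\rho(x)$ be $3$ or $0$ with equal probability. Let $\rho'(x)$ be $3$ with probability $1/2$, and $1$ or $-1$ with probability $1/4$ each. Take $H=\{0\}$ and $c=2T$, with $T$ small. For either field, $v<c$ unless the value at the origin is $3$. If it is $3$, then \eqref{eq:ode} gives
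\[
v(\rho)-c=T+\frac{T^2}{2}\Bigl(\frac1{2d}\sum_{u\sim0}\psi(\rho(u))-3\Bigr)+O(T^3),
\]
and likewise for $\rho'$. Since $\E\psi(\rho(u))-\E\psi(\rho'(u))=(\theta-1)/4$, we find
\[
\E(v(\rho)-c)^+-\E(v(\rho')-c)^+=\frac{(\theta-1)T^2}{16}+O(T^3),
\]
which is positive for small $T$.

Now let $0<\theta<1$. Take $\nu$, $\nu'$, and $c$ from Lemma~\ref{lem:W}, and put $c_R=Mg_T(0)+c$. Let $X$ be an i.i.d.\ field with marginal $\nu$. The functions $\Gamma$ and $\bar\Phi$ can be uniformly approximated by functions of finitely many coordinates. So $\Gamma(X)$ and $\bar\Phi(X(\cdot+R\mathbf e))$ become independent as $R\to\infty$, and \eqref{eq:decouple} gives
\[
\E\bigl(v(X^0)-c_R\bigr)^+\to\E(W_\nu-c)^+.
\]
The same holds for an i.i.d.\ field $X'$ with marginal $\nu'$. Fix $R$ so large that
\[
\E\bigl(v(X^0)-c_R\bigr)^+>\E\bigl(v((X')^0)-c_R\bigr)^+.
\]
By the last assertion of Lemma~\ref{lem:fluidflood}, we may also arrange that $v\le c_R-1$ on every field with values in $[-1,1]$, and on every such field with the value $M$ inserted at one site $z\ne0$.

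Obtain $\rho$ and $\rho'$ from $X$ and $X'$ by replacing each coordinate with $M$ independently with probability $\epsilon$. These fields are i.i.d.\ and have equal means, and $\rho(0)\icx\rho'(0)$. Apply Lemma~\ref{lem:rare} with $X^*\equiv M$ and $J=\{0\}$. After division by $\epsilon$, the quantities $\E(v(\rho)-c_R)^+$ and $\E(v(\rho')-c_R)^+$ converge to the two sides of the last display. For small $\epsilon$ this proves the proposition.
\end{proof}

\section{Further questions}

The counterexamples in Theorem~\ref{thm:main} reverse the order of the expected occupation times, but those in Theorem~\ref{thm:iid} use a nonlinear test function. We do not know whether $\E V_T(\{0\})$ is monotone in the icx order among i.i.d.\ initial conditions on $\Z^d$ when $\theta\notin\{0,1\}$.

Lemma~\ref{lem:flood} needs an infinite graph. It would be interesting to know which finite graphs, if any, retain monotonicity for $0<\theta<1$.

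Finally, the proof of Theorem~\ref{thm:positive}(ii) uses only a monotone construction together with a tracer path that serves for all initial configurations. Which other conservative particle systems have such a construction?

\begin{thebibliography}{DGJLS19}

\bibitem[BBJ21]{BBJ}
R.~Bahl, P.~Barnet, and M.~Junge, \emph{Parking on supercritical Galton--Watson trees}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{18} (2021).

\bibitem[BBJJ22]{BBJJ}
R.~Bahl, P.~Barnet, T.~Johnson, and M.~Junge, \emph{Diffusion-limited annihilating systems and the increasing convex order}, Electron. J. Probab. \textbf{27} (2022), no.~84, 1--19.

\bibitem[BL91]{BL}
M.~Bramson and J.~L. Lebowitz, \emph{Asymptotic behavior of densities for two-particle annihilating random walks}, J. Statist. Phys. \textbf{62} (1991), 297--372.

\bibitem[BP26]{BP}
A.~Bou-Rabee and C.~Panagiotis, \emph{Sharpness and critical scaling of parking}, arXiv:2609.02820 (2026).

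\bibitem[BS06]{BS}
M.~Bal\'azs and T.~Sepp\"al\"ainen, \emph{Exact connections between current fluctuations and the second class particle in a class of deposition models}, arXiv:math/0608437 (2006).

\bibitem[CRS18]{CRS}
M.~Cabezas, L.~T. Rolla, and V.~Sidoravicius, \emph{Recurrence and density decay for diffusion-limited annihilating systems}, Probab. Theory Related Fields \textbf{170} (2018), 587--615.

\bibitem[CV04]{CV}
T.~C. Christofides and E.~Vaggelatou, \emph{A connection between supermodular ordering and positive/negative association}, J. Multivariate Anal. \textbf{88} (2004), 138--151.

\bibitem[DGJLS19]{DGJLS}
M.~Damron, J.~Gravner, M.~Junge, H.~Lyu, and D.~Sivakoff, \emph{Parking on transitive unimodular graphs}, Ann. Appl. Probab. \textbf{29} (2019), 2089--2113.

\bibitem[JJ18]{JJ}
T.~Johnson and M.~Junge, \emph{Stochastic orders and the frog model}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{54} (2018), 1013--1030.

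\bibitem[JJLS20]{JJLS}
T.~Johnson, M.~Junge, H.~Lyu, and D.~Sivakoff, \emph{Particle density in diffusion-limited annihilating systems}, arXiv:2005.06018 (2020).

\bibitem[SS07]{SS}
M.~Shaked and J.~G. Shanthikumar, \emph{Stochastic orders}, Springer, New York, 2007.

\end{thebibliography}

\end{document}
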